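\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Alt}[1]{\Lambda^{#1}}
\newcommand{\contract}{\mathbin{\lrcorner}}
\newcommand{\CPF}[1]{C_{\mathrm{PF},\Omega,#1}}
\newcommand{\Jac}{\mathbf{J}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divergence}{div}

\title[Sharp Poincar\'e--Friedrichs inequalities]{On the outer radii of convex domains and sharp bounds for Hodge--Laplace eigenvalues}
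\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension and every form degree, the best upper bound for the Poincar\'e--Friedrichs constants of the $L^2$ de~Rham complex on a convex domain in terms of its circumradius $R$. In degree $k$ the bound is $R/j_{(k-1)/2}$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. We also find the best bounds in terms of enclosing cylinders. The resulting diameter estimate improves the Payne--Weinberger constant in all positive degrees. It is optimal for centrally symmetric domains and within a factor $\sqrt2$ of optimal in general. In addition, we show that the constants decrease strictly with the degree on every bounded convex domain. The main tool is a nonlinear potential for the exterior coderivative, constructed from Gaffney's inequality.
\end{abstract}

\maketitle
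\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\bbR^n$ be a bounded Lipschitz domain and let $0\le k\le n-1$. The \emph{Poincar\'e--Friedrichs constant} $\CPF{k}$ is the least number such that every $u\in H\Alt{k}(\Omega)$ satisfies
\[
 \inf_{\substack{z\in H\Alt{k}(\Omega)\\ dz=0}}\|u-z\|_{L^2(\Omega)}
 \le \CPF{k}\,\|du\|_{L^2(\Omega)} .
\]
Its inverse square is the lowest eigenvalue of the Hodge--Laplace operator on coexact $k$-forms with absolute boundary conditions. For $k=0$ this is the first positive Neumann eigenvalue, and for $k=n-1$ it is the first Dirichlet eigenvalue. The degrees in between lead to systems of equations. The most familiar one, $n=3$ and $k=1$, describes the lowest resonance of a perfectly conducting cavity.

On convex domains, the two scalar cases are well understood. Payne and Weinberger~\cite{PW} (see also Bebendorf~\cite{Beb}) proved the optimal estimate $\CPF{0}\le\diam(\Omega)/\pi$, and optimal estimates for $k=n-1$ follow from domain monotonicity or symmetrization. These methods do not apply directly in the intermediate degrees. Extending a theorem of Guerini and Savo~\cite{GS} for smooth domains, and building on work of Mitrea~\cite{Mit} and Pauly~\cite{Pau}, Licht~\cite{Licht} showed that every bounded convex domain satisfies
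\begin{equation}\label{eq:licht}
 \frac{\diam(\Omega)}{\pi}\ge\CPF{0}\ge\CPF{1}\ge\dots\ge\CPF{n-1}.
\end{equation}

Several estimates take the degree into account. Guerini and Savo~\cite{GS} give explicit bounds in terms of the diameter. Savo~\cite{Savo} shows that $\CPF{k}$ is comparable to the $(k+1)$-st longest axis of the John ellipsoid, with constants that depend on the dimension. The weighted $L^2$ estimates of Ji, Liu, and Yu~\cite{JLY} give a bound of order $\diam(\Omega)/(k+1)$. Bounds for all Lebesgue exponents, which involve the eccentricity of the domain, are found in~\cite{CLV}. For the Maxwell problem, Henrot, Mazari-Fouquer, Privat, and Stantejsky~\cite{HMPS} prove a bound in terms of the perimeter and conjecture that collapsing circular cylinders are extremal. As far as we know, no size estimate of this kind has been obtained with its optimal constant in any intermediate degree.

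Our main result provides such estimates in all degrees. Let $R_\ell(\Omega)$ be the least radius of a cylinder that contains $\Omega$ and has an $\ell$-dimensional axis. Thus $R_0(\Omega)$ is the circumradius. We prove that every bounded convex domain satisfies
\begin{equation}\label{eq:intro-main}
 \CPF{k}\le\frac{R_\ell(\Omega)}{j_{(k-\ell-1)/2}},
 \qquad 0\le\ell\le k\le n-1,
\end{equation}
and that the constant is optimal for each $n$, $k$, and $\ell$ (Theorem~\ref{thm:main}). For $\ell=0$, this says that the worst convex subdomains of a ball are those that collapse onto an equatorial disk of dimension $k+1$. For $\ell=k$, it gives Savo's bound in terms of an enclosing ellipsoid with the optimal constant $2/\pi$, independent of dimension and degree. On smooth domains, convexity can be relaxed to $(k+1)$-convexity.

Together with Jung's theorem, \eqref{eq:intro-main} improves the diameter bound in~\eqref{eq:licht} for all $k\ge1$ (Corollary~\ref{cor:diameter}). We obtain the optimal diameter constant for centrally symmetric domains. Without symmetry, we determine that constant only up to a factor smaller than $\sqrt2$; see Remark~\ref{rem:open}. We also show that the inequalities between consecutive degrees in~\eqref{eq:licht} are always strict (Theorem~\ref{thm:strict}). Guerini and Savo~\cite{GS} had proved this for smooth strictly convex domains.

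The proof of~\eqref{eq:intro-main} rests on a choice of potential. By duality, we have to find a small solution of $\delta w=g$. We do not work with the solution of least $L^2$ norm, but with one that approximately minimizes the $L^1$ norm. Its $L^2$ norm may be larger, yet it can be estimated sharply. In degree zero, the $L^1$ problem is the optimal transport problem behind Klartag's needle decomposition~\cite{Kla}, and De~Pascale, Evans, and Pratelli~\cite{DEP} proved integral estimates for its solutions. In higher degrees, one may picture the needles as replaced by minimal surfaces, for which the analogue of~\eqref{eq:intro-main} with $\ell=0$ is due to Cheng, Li, and Yau~\cite{CLY}. These works motivate the argument, but our proof uses neither optimal transport nor minimal surfaces.

Section~\ref{sec:geometry} discusses the outer radii and constructs the vector fields that produce the optimal constants. Section~\ref{sec:analysis} reviews the de~Rham complex and introduces the nonlinear potentials. The inequalities are proved in Section~\ref{sec:inequalities}, and Section~\ref{sec:vector} restates them for the curl operator.

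\subsection{Notation}
A domain is a nonempty connected open set. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for pointwise Euclidean norms and inner products, and $\|\cdot\|$ and $(\cdot,\cdot)$ for their $L^2(\Omega)$ counterparts. The volume of $\Omega$ is $|\Omega|$. The standard basis of $\bbR^n$ is $e_1,\dots,e_n$, and $\Jac a$ is the Jacobian of a vector field $a$. For $\nu\ge-\frac12$, the first positive zero of the Bessel function $J_\nu$ is denoted by $j_\nu$. It increases with $\nu$ and satisfies $j_\nu/\nu\to1$ as $\nu\to\infty$; see~\cite[Chapter~XV]{Wat}. In particular,
\[
 j_{-1/2}=\frac\pi2,\qquad j_0=2.4048\ldots,\qquad j_{1/2}=\pi .
\]

\section{Domains and their outer radii}\label{sec:geometry}

This section contains the geometric part of the argument. Its purpose is to equip each cylinder with a vector field that satisfies a Riccati inequality along all planes of a given dimension.

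\subsection{Outer radii}
For a bounded domain $\Omega\subseteq\bbR^n$ and $0\le\ell\le n-1$, we define the \emph{outer radius}
\[
 R_\ell(\Omega):=\inf_{L}\,\sup_{x\in\Omega}\dist(x,L),
\]
where $L$ runs through the affine subspaces of dimension $\ell$. Jung's theorem~\cite{Jung} states that
\begin{equation}\label{eq:jung}
 R_0(\Omega)\le\sqrt{\frac{n}{2n+2}}\,\diam(\Omega).
\end{equation}
If $\Omega$ is symmetric about a point, then $R_0(\Omega)=\diam(\Omega)/2$. If $\Omega$ lies in an ellipsoid with semi-axes $b_1\ge\dots\ge b_n$, then the affine span of the $\ell$ longest axes shows that
\begin{equation}\label{eq:ellipsoid}
 R_\ell(\Omega)\le b_{\ell+1}.
\end{equation}

\subsection{Radial vector fields}
For $1\le p\le n$, we let
\[
 \calP_p:=\left\{\Pi\in\bbR^{n\times n} \;\middle|\; \Pi=\Pi^{t},\ 0\le\Pi\le\Id,\ \tr\Pi=p\right\}.
\]
This set contains the orthogonal projections of rank $p$.

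\begin{proposition}\label{prop:field}
Let $0\le\ell<p\le n$, and set $m:=p-\ell$ and $\nu:=\frac m2-1$. Let $L\subseteq\bbR^n$ be an affine subspace of dimension $\ell$. On the open set $\{x \mid \dist(x,L)<j_\nu\}$ there exists a smooth vector field $a$ such that, at every point,
\[
 \tr(\Pi\,\Jac a)-\langle a,\Pi a\rangle\ge1,\qquad \Pi\in\calP_p .
\]
\end{proposition}

\begin{proof}
The function $\phi(r):=\Gamma(\nu+1)(2/r)^{\nu}J_\nu(r)$ extends to an even entire function with $\phi(0)=1$. It is positive on $[0,j_\nu)$ and satisfies $(r^{m-1}\phi')'=-r^{m-1}\phi$. Hence
\[
 -r^{m-1}\phi'(r)=\int_0^r s^{m-1}\phi(s)\,\mathrm ds .
\]
It follows that $\phi$ decreases on $[0,j_\nu]$, and so the integral is at least $r^m\phi(r)/m$ there. Consequently, $h:=-\phi'/\phi$ satisfies
\begin{equation}\label{eq:riccati}
 \frac{m\,h(r)}{r}\ge1,\qquad h'(r)=1+h(r)^2-(m-1)\frac{h(r)}{r},\qquad 0<r<j_\nu .
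\end{equation}

We may assume that $0\in L$. Let $Q$ be the orthogonal projection onto $L^\perp$, write $r:=|Qx|$, and define
\[
 a(x):=\frac{h(r)}{r}\,Qx .
\]
Since $h(r)/r$ is even and analytic on $(-j_\nu,j_\nu)$, this vector field is smooth, also along $L$. For $r>0$ and $\hat y:=Qx/r$, we have
\[
 a=h\,\hat y,\qquad \Jac a=\frac hr\,Q+\Big(h'-\frac hr\Big)\hat y\otimes\hat y .
\]
Let $\Pi\in\calP_p$. Then $\tr(\Pi Q)=p-\tr(\Pi(\Id-Q))\ge m$ and $\langle\hat y,\Pi\hat y\rangle\le1$. By~\eqref{eq:riccati},
\[
 \tr(\Pi\,\Jac a)-\langle a,\Pi a\rangle
 =\frac hr\tr(\Pi Q)-\Big(\frac{mh}{r}-1\Big)\langle\hat y,\Pi\hat y\rangle
 \ge\frac{mh}{r}-\Big(\frac{mh}{r}-1\Big)=1 .
\]
The inequality extends to $r=0$ by continuity.
\end{proof}

\section{Potentials in the de~Rham complex}\label{sec:analysis}

The first three subsections collect known material, for which we refer to~\cite{AFW,Licht,Mit}. The last one contains the construction on which the main theorem depends.

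\subsection{Exterior algebra}
We write $\Alt{p}(\bbR^n)$ for the alternating $p$-forms, with the inner product in which the forms $dx^{i_1}\wedge\dots\wedge dx^{i_p}$, $i_1<\dots<i_p$, are orthonormal. The contraction $\xi\mapsto a\contract\xi$ with a vector $a$ is adjoint to the exterior product with $a^\flat:=\sum_i a_i\,dx^i$. For $a,b\in\bbR^n$ and $\xi\in\Alt{p}(\bbR^n)$, we have
\begin{equation}\label{eq:anticommute}
 a\contract(b^\flat\wedge\xi)+b^\flat\wedge(a\contract\xi)=\langle a,b\rangle\,\xi,
 \qquad
 \sum_{i=1}^n|e_i\contract\xi|^2=p\,|\xi|^2 .
\end{equation}
Pairing the first identity with $\xi$ gives
\begin{equation}\label{eq:pythagoras}
 \langle a^\flat\wedge\xi,b^\flat\wedge\xi\rangle+\langle a\contract\xi,b\contract\xi\rangle=\langle a,b\rangle\,|\xi|^2 .
\end{equation}
We associate with $\xi$ the symmetric matrix $\Pi_\xi$ with entries $\langle e_i\contract\xi,e_j\contract\xi\rangle$. By~\eqref{eq:anticommute} and~\eqref{eq:pythagoras},
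\begin{equation}\label{eq:Pi}
 \langle a,\Pi_\xi a\rangle=|a\contract\xi|^2,\qquad \Pi_\xi\in|\xi|^2\,\calP_p .
\end{equation}

\subsection{Sobolev differential forms and linear potentials}
Let $\Omega\subseteq\bbR^n$ be a bounded Lipschitz domain. We omit $\Omega$ from the names of function spaces. The exterior derivative and coderivative are understood in the sense of distributions:
\[
 du=\sum_{i=1}^n dx^i\wedge\partial_iu,\qquad \delta u=-\sum_{i=1}^n e_i\contract\partial_iu .
\]
The space $H\Alt{k}$ consists of those $u\in L^2\Alt{k}$ for which $du$ is square-integrable. The space $H_0^\star\Alt{k}$ consists of those $u\in L^2\Alt{k}$ whose extension by zero has a square-integrable coderivative on $\bbR^n$. The operators $d$ on $H\Alt{k}$ and $\delta$ on $H_0^\star\Alt{k+1}$ are closed, densely defined, and adjoint to each other, and their ranges are closed.

The space $H^1\Alt{k}$ consists of the forms with coefficients in $H^1(\Omega)$, and we write $|\nabla u|^2=\sum_i|\partial_iu|^2$. If $u\in H^1\Alt{k}$ and $a$ is a smooth vector field on a neighborhood of $\overline\Omega$, then $a\contract u\in H^1\Alt{k-1}$, and~\eqref{eq:anticommute} yields Cartan's formula
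\begin{equation}\label{eq:cartan}
 d(a\contract u)=\sum_{i=1}^n dx^i\wedge(\partial_ia\contract u)+\sum_{i=1}^n a_i\,\partial_iu-a\contract du .
\end{equation}

Let $\calN\Alt{k}$ be the kernel of $d$ in $H\Alt{k}$, and let $\calR\Alt{k}:=dH\Alt{k-1}\subseteq\calN\Alt{k}$. If $\Omega$ is convex and $k\ge1$, then $\calR\Alt{k}=\calN\Alt{k}$. We abbreviate
\[
 X^k:=H\Alt{k}\cap H_0^\star\Alt{k},\qquad
 Y^k:=H\Alt{k}\cap(\calN\Alt{k})^\perp,\qquad
 Z^k:=\calR\Alt{k}\cap H_0^\star\Alt{k}.
\]
Both $Y^k$ and $Z^k$ are subspaces of $X^k$, and they are orthogonal in $L^2\Alt{k}$. The coderivative vanishes on $Y^k$, and the exterior derivative vanishes on $Z^k$. The mapping $d:Y^k\to\calR\Alt{k+1}$ is bijective. Its inverse is the \emph{linear potential operator} $d^\dagger$, which is bounded in the $L^2$ norms.

For $0\le k\le n-1$, the number $\CPF{k}$ is the best constant in each of the inequalities
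\begin{align}
 \|u\|&\le\CPF{k}\,\|du\|, && u\in Y^k, \label{eq:primal}\\
 \|v\|&\le\CPF{k}\,\|\delta v\|, && v\in Z^{k+1}. \label{eq:dual}
\end{align}
The first is the definition, and the second follows by adjointness.

\subsection{Gaffney's inequality}
We call a bounded Lipschitz domain a \emph{Gaffney domain in degree $p$} if $X^p\subseteq H^1\Alt{p}$ and
\begin{equation}\label{eq:gaffney}
 \|\nabla w\|^2\le\|dw\|^2+\|\delta w\|^2,\qquad w\in X^p .
\end{equation}
This property is invariant under dilations. For $1\le p\le n-1$, a smooth domain is called \emph{$p$-convex} if the sum of any $p$ principal curvatures is nonnegative at every boundary point. The sign convention is such that balls have positive curvatures.

\begin{theorem}\label{thm:gaffney}
Every bounded convex domain is a Gaffney domain in all degrees. Every bounded smooth $p$-convex domain is a Gaffney domain in degree $p$.
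\end{theorem}

\begin{proof}
The first statement is~\cite[Theorem~5.5]{Mit}. On smooth domains, the inclusion $X^p\subseteq H^1\Alt{p}$ is classical, and~\eqref{eq:gaffney} under $p$-convexity is proved in~\cite{CDS}; see also the Reilly formula in~\cite{RS}.
\end{proof}

\subsection{Nonlinear potentials}
Adding a member of $Y^p$ to a $p$-form leaves its coderivative unchanged. We use this freedom to express the exterior derivative of the form through the gradient of its length.

\begin{proposition}\label{prop:potential}
Let $\Omega$ be a Gaffney domain in degree $p$, where $1\le p\le n$. Let $v\in Z^p$, let $0<\epsilon<1$, and set $\theta:=1-\epsilon$. Then there exists $w\in v+Y^p$ such that
\begin{equation}\label{eq:gauge}
 dw=\theta\,dt\wedge\xi,\qquad\text{where}\qquad t:=\sqrt{\epsilon^2+|w|^2}\in H^1(\Omega),\qquad \xi:=\frac wt .
\end{equation}
In particular, $w\in X^p$, $\delta w=\delta v$, and $\|v\|\le\|w\|$.
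\end{proposition}

\begin{proof}
If $p=n$, then both sides of~\eqref{eq:gauge} vanish, and we take $w=v$. Assume that $p<n$, and let $P$ be the orthogonal projection of $L^2\Alt{p+1}$ onto $\calR\Alt{p+1}$. We first solve the equation with $P$ applied to its right-hand side, and then we remove the projection.

For $z\in L^2\Alt{p}$ and $u\in H^1\Alt{p}$, we define
\[
 \xi_z:=\frac{z}{\sqrt{\epsilon^2+|z|^2}},\qquad
 A_zu:=\sum_{i=1}^n\langle\xi_z,\partial_iu\rangle\,dx^i\wedge\xi_z .
\]
The operator $A_z$ is linear. Since $|\xi_z|\le1$, identity~\eqref{eq:pythagoras} shows that $|A_zu|\le|\nabla u|$ almost everywhere. Gaffney's inequality gives $\|\nabla d^\dagger f\|\le\|f\|$ for $f\in\calR\Alt{p+1}$. Therefore
\[
 f\mapsto\theta\,PA_z(v+d^\dagger f)
\]
is a contraction of $\calR\Alt{p+1}$ with Lipschitz constant at most $\theta$. Its unique fixed point $f_z$ satisfies $\|f_z\|\le\theta(\|\nabla v\|+\|f_z\|)$, and hence $\|f_z\|\le\|\nabla v\|/\epsilon$. We define
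\[
 T:L^2\Alt{p}\to L^2\Alt{p},\qquad T(z):=v+d^\dagger f_z .
\]
The image of $T$ is bounded in $H^1\Alt{p}$. By Rellich's theorem, it is relatively compact in $L^2\Alt{p}$.

Next, we check that $T$ is continuous. For $z,z'\in L^2\Alt{p}$, we have
\[
 f_z-f_{z'}=\theta\,P\big((A_z-A_{z'})T(z)+A_{z'}d^\dagger(f_z-f_{z'})\big),
\]
and so
\[
 \epsilon\,\|f_z-f_{z'}\|\le\|(A_z-A_{z'})T(z)\| .
\]
If $z'$ tends to $z$ in $L^2\Alt{p}$, then $\xi_{z'}$ tends to $\xi_z$ in measure. The form $(A_z-A_{z'})T(z)$ then tends to zero in measure, and it is dominated by $2|\nabla T(z)|$. Hence it tends to zero in $L^2$, which proves continuity.

By Schauder's fixed point theorem, there exists $w=T(w)\in v+Y^p\subseteq H^1\Alt{p}$. Let $t$ and $\xi=\xi_w$ be as in~\eqref{eq:gauge}. The chain rule gives $t\in H^1(\Omega)$ and $\partial_it=\langle\xi,\partial_iw\rangle$, so that $A_ww=dt\wedge\xi$. Since $dv=0$, we obtain $dw=f_w=\theta P(dt\wedge\xi)$. In other words, the residual
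\[
 \varrho:=dw-\theta\,dt\wedge\xi\in L^2\Alt{p+1}
\]
is orthogonal to $\calR\Alt{p+1}$.

The mapping $y\mapsto(\epsilon^2+|y|^2)^{-\theta/2}y$ on $\Alt{p}(\bbR^n)$ is smooth and has a bounded derivative. Thus $t^{-\theta}w\in H^1\Alt{p}$, and
\[
 d(t^{-\theta}w)=t^{-\theta}dw-\theta\,t^{-\theta-1}dt\wedge w=t^{-\theta}\varrho .
\]
This form belongs to $\calR\Alt{p+1}$, so it is orthogonal to $\varrho$. We conclude that $\int_\Omega t^{-\theta}|\varrho|^2\,\mathrm dx=0$. Hence $\varrho=0$, which is~\eqref{eq:gauge}. The remaining claims hold because $w-v\in Y^p$ is coclosed and orthogonal to $v$.
\end{proof}

\begin{remark}
The equation $d(t^{-\theta}w)=0$ is the Euler--Lagrange equation of the functional $\int_\Omega(\epsilon^2+|w|^2)^{(1+\epsilon)/2}\,\mathrm dx$ on $v+Y^p$. It is a regularized version of the equations of nonlinear Hodge theory~\cite{ISS}, and the functional approximates the $L^1$ norm for small $\epsilon$. The contraction argument is in the spirit of the Cordes method for the $p$-Laplacian~\cite{MW}. It provides $H^1$ regularity up to the boundary without any smoothness of the domain.
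\end{remark}

\section{Sharp inequalities for Poincar\'e--Friedrichs constants}\label{sec:inequalities}

We begin with a criterion that turns a pointwise inequality for a vector field into a Poincar\'e--Friedrichs inequality. For $k=n-1$, its hypothesis reads $\divergence a-|a|^2\ge\lambda$, and it reduces to the classical bound of Hersch~\cite{Her} and Protter~\cite{Pro} for the first Dirichlet eigenvalue.

\begin{theorem}\label{thm:criterion}
Let $0\le k\le n-1$, and let $\Omega\subseteq\bbR^n$ be a Gaffney domain in degree $k+1$. Let $\lambda>0$, and let $a$ be a smooth vector field on a neighborhood of $\overline\Omega$ such that, at every point of $\Omega$,
\begin{equation}\label{eq:hypothesis}
 \tr(\Pi\,\Jac a)-\langle a,\Pi a\rangle\ge\lambda,\qquad \Pi\in\calP_{k+1}.
\end{equation}
Then $\CPF{k}\le\lambda^{-1/2}$.
\end{theorem}

\begin{proof}
Let $v\in Z^{k+1}$ with $\|\delta v\|\le1$. By~\eqref{eq:dual}, it suffices to show that $\|v\|\le\lambda^{-1/2}$. Given $0<\epsilon<1$, let $\theta$, $w$, $t$, and $\xi$ be as in Proposition~\ref{prop:potential}, with $p=k+1$. Recall that $|\xi|\le1$ and $\|\delta w\|\le1$.

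We first estimate the gradient of $t$. Since $\partial_it=\langle\xi,\partial_iw\rangle$, we have $|\nabla t|\le|\nabla w|$. Gaffney's inequality, together with~\eqref{eq:gauge} and~\eqref{eq:pythagoras}, gives
\[
 \|\nabla t\|^2\le\|\delta w\|^2+\theta^2\|dt\wedge\xi\|^2
 \le1+\theta^2\|\nabla t\|^2-\theta^2\|\nabla t\contract\xi\|^2 .
\]
As $1-\theta^2\ge\epsilon$, it follows that
\begin{equation}\label{eq:gradient}
 \theta\,\|\nabla t\contract\xi\|\le1,\qquad \|\nabla t\|\le\epsilon^{-1/2}.
\end{equation}

Next, we test $\delta w$ against $a\contract w\in H^1\Alt{k}$. There is no boundary term, because $w\in H_0^\star\Alt{k+1}$. By Cartan's formula~\eqref{eq:cartan} and the identity $\langle w,\partial_iw\rangle=t\,\partial_it$,
\[
 (\delta w,a\contract w)=(w,d(a\contract w))
 =\int_\Omega\Big(\tr(\Pi_w\,\Jac a)+t\,\langle a,\nabla t\rangle-\langle a^\flat\wedge w,dw\rangle\Big)\mathrm dx .
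\]
We compute the last term from~\eqref{eq:gauge} and~\eqref{eq:pythagoras}:
\[
 \langle a^\flat\wedge w,dw\rangle
 =\theta t\,\langle a^\flat\wedge\xi,dt\wedge\xi\rangle
 =\theta t\,|\xi|^2\langle a,\nabla t\rangle-\theta\,\langle\nabla t\contract\xi,a\contract w\rangle .
\]
Substituting and rearranging, we arrive at
\begin{equation}\label{eq:identity}
 \int_\Omega\tr(\Pi_w\,\Jac a)\,\mathrm dx
 =\big(\delta w-\theta\,\nabla t\contract\xi,\;a\contract w\big)
 -\int_\Omega t\,(1-\theta|\xi|^2)\,\langle a,\nabla t\rangle\,\mathrm dx .
\end{equation}

By~\eqref{eq:gradient}, the first term on the right-hand side is at most
\[
 2\,\|a\contract w\|\le1+\|a\contract w\|^2 .
\]
As for the second term, the relations $1-|\xi|^2=\epsilon^2/t^2$ and $\epsilon\le t\le|w|+\epsilon$ give
\[
 0\le t\,(1-\theta|\xi|^2)=\epsilon t+\frac{\theta\epsilon^2}{t}
 \le\epsilon(|w|+\epsilon)+\theta\epsilon=\epsilon\,(|w|+1).
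\]
Let $M:=\sup_\Omega|a|$. By~\eqref{eq:gradient}, the second term has absolute value at most $M\sqrt\epsilon\,(\|w\|+|\Omega|^{1/2})$.

We now apply~\eqref{eq:Pi} and the hypothesis~\eqref{eq:hypothesis} pointwise, and then we use~\eqref{eq:identity}:
\[
 \lambda\|w\|^2\le\int_\Omega\tr(\Pi_w\,\Jac a)\,\mathrm dx-\|a\contract w\|^2
 \le1+M\sqrt\epsilon\,\big(\|w\|+|\Omega|^{1/2}\big).
\]
Solving this quadratic inequality, we find
\[
 \|v\|\le\|w\|\le\frac{M\sqrt\epsilon}{\lambda}+\bigg(\frac{1+M\sqrt\epsilon\,|\Omega|^{1/2}}{\lambda}\bigg)^{1/2}.
\]
The left-hand side does not depend on $\epsilon$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\begin{remark}
For $\theta=0$ and $w=v$, the last integral in~\eqref{eq:identity} involves all of $a$, not only $a\contract w$, and it has no sign. The nonlinear potential serves to remove this integral. The price is that $\|\nabla t\|$ may grow as $\epsilon\to0$. By~\eqref{eq:gradient}, however, the part $\nabla t\contract\xi$ that remains in the identity stays bounded, with constant one in the limit.
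\end{remark}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $0\le\ell\le k\le n-1$. Let $\Omega\subseteq\bbR^n$ be a bounded convex domain or, more generally, a Gaffney domain in degree $k+1$. Then
\begin{equation}\label{eq:main}
 \CPF{k}\le\frac{R_\ell(\Omega)}{j_{(k-\ell-1)/2}} .
\end{equation}
For each $n$, $k$, and $\ell$, the constant is optimal, even among centrally symmetric bounded convex domains.
\end{theorem}

\begin{proof}
Set $p:=k+1$, $m:=p-\ell$, and $\nu:=\frac m2-1=\frac{k-\ell-1}{2}$. Let $0<s<j_\nu/R_\ell(\Omega)$. There exists an affine subspace $L$ of dimension $\ell$ such that the closure of $s\Omega$ lies in $\{x\mid\dist(x,L)<j_\nu\}$. Proposition~\ref{prop:field} and Theorem~\ref{thm:criterion}, applied to $s\Omega$, show that
\[
 s\,\CPF{k}=C_{\mathrm{PF},s\Omega,k}\le1 .
\]
We obtain~\eqref{eq:main} as $s$ increases to $j_\nu/R_\ell(\Omega)$.

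To prove optimality, let $B^m$ be the open unit ball in $\bbR^m$. For $\eta>0$, consider the centrally symmetric convex domains
\[
 U:=(0,1/\eta)^\ell\times B^m\subseteq\bbR^p,\qquad \Omega:=U\times(-\eta,\eta)^{n-p}\subseteq\bbR^n .
\]
The span of $e_1,\dots,e_\ell$ shows that $R_\ell(\Omega)^2\le1+n\eta^2$. Let $\psi\in H^1_0(U)$ be a first Dirichlet eigenfunction of $U$. Its eigenvalue is $j_\nu^2+\ell\pi^2\eta^2$. The form
\[
 v:=\psi(x_1,\dots,x_p)\,dx^1\wedge\dots\wedge dx^p
\]
is closed on $\Omega$ and hence exact. The coderivative of its extension by zero involves only the derivatives $\partial_1,\dots,\partial_p$, and it is square-integrable because $\psi\in H_0^1(U)$. Thus $v\in Z^p$ and $|\delta v|=|\nabla\psi|$. By~\eqref{eq:dual},
\[
 \frac{\CPF{k}^2}{R_\ell(\Omega)^2}\ge\frac{1}{(j_\nu^2+\ell\pi^2\eta^2)(1+n\eta^2)} .
\]
The right-hand side tends to $j_\nu^{-2}$ as $\eta\to0$.
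\end{proof}

The extreme cases $\ell=0$ and $\ell=k$ lead to bounds in terms of the diameter and of enclosing ellipsoids.

\begin{corollary}\label{cor:diameter}
Let $\Omega\subseteq\bbR^n$ be a bounded convex domain and let $0\le k\le n-1$. Then
\begin{equation}\label{eq:diam-general}
 \CPF{k}\le\sqrt{\frac{2n}{n+1}}\cdot\frac{\diam(\Omega)}{2\,j_{(k-1)/2}},
\end{equation}
and the right-hand side is smaller than $\diam(\Omega)/\pi$ whenever $k\ge1$. If $\Omega$ is centrally symmetric, then
\begin{equation}\label{eq:diam-sharp}
 \CPF{k}\le\frac{\diam(\Omega)}{2\,j_{(k-1)/2}} .
\end{equation}
If $\Omega$, symmetric or not, lies in an ellipsoid with semi-axes $b_1\ge\dots\ge b_n$, then
\begin{equation}\label{eq:savo}
 \CPF{k}\le\frac2\pi\,b_{k+1}.
\end{equation}
The constants in~\eqref{eq:diam-sharp} and~\eqref{eq:savo} are optimal.
\end{corollary}

\begin{proof}
For~\eqref{eq:diam-general} and~\eqref{eq:diam-sharp}, we take $\ell=0$ in Theorem~\ref{thm:main} and use~\eqref{eq:jung} or $R_0(\Omega)=\diam(\Omega)/2$, respectively. The optimality of~\eqref{eq:diam-sharp} is part of that theorem. If $k\ge1$, then $\sqrt2\,j_{(k-1)/2}\ge\sqrt2\,j_0>3.4>\pi$, which gives the comparison with $\diam(\Omega)/\pi$.

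For~\eqref{eq:savo}, we take $\ell=k$ and use~\eqref{eq:ellipsoid}. Conversely, for any $b>R_k(\Omega)$, the bounded set $\Omega$ lies in an ellipsoid with $b_{k+1}=\dots=b_n=b$ whose other axes are sufficiently long. Hence the optimality of~\eqref{eq:savo} follows from that of~\eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:open}
We expect that~\eqref{eq:diam-sharp} holds for all bounded convex domains. For $k=0$ this is the Payne--Weinberger inequality, and for $k=n-1$ it follows from the Faber--Krahn and isodiametric inequalities. In the intermediate degrees, Theorem~\ref{thm:main} proves it whenever $R_0(\Omega)=\diam(\Omega)/2$, but we have not proved it in general. Our results locate the best diameter constant between the one in~\eqref{eq:diam-sharp} and $\sqrt{2n/(n+1)}$ times that value.
\end{remark}

We turn to the comparison of consecutive degrees. The non-strict inequality below is obtained by the contraction argument of~\cite{GS,Licht}. We repeat that argument because we need to examine its equality case.

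\begin{theorem}\label{thm:strict}
Every bounded convex domain $\Omega\subseteq\bbR^n$ satisfies
\[
 \CPF{0}>\CPF{1}>\dots>\CPF{n-1}.
\]
\end{theorem}

\begin{proof}
For $0\le k\le n-1$, let $\mu_k:=\CPF{k}^{-2}$. By~\eqref{eq:primal}, the quadratic form $\|du\|^2-\mu_k\|u\|^2$ is nonnegative on $Y^k$. Let $E_k$ be its null space. Gaffney's inequality and Rellich's theorem imply that $E_k$ is nontrivial and finite-dimensional. If $u\in E_k$, then $(du,d\varphi)=\mu_k(u,\varphi)$ for all $\varphi\in Y^k$. Both sides vanish for $\varphi\in\calN\Alt{k}$, so the identity holds on all of $H\Alt{k}$. This means that
\begin{equation}\label{eq:eigen}
 du\in Z^{k+1},\qquad \delta du=\mu_ku,\qquad u\in E_k .
\end{equation}

Fix $1\le k\le n-1$ and let $u\in E_k$. If $z\in\calN\Alt{k-1}$, then $dx^i\wedge z\in\calN\Alt{k}$, and so $(e_i\contract u,z)=0$. Since $u\in H^1\Alt{k}$, it follows that $e_i\contract u\in Y^{k-1}$. Cartan's formula reads
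\begin{equation}\label{eq:cartan-constant}
 \partial_iu=d(e_i\contract u)+e_i\contract du .
\end{equation}
Using $\sum_i\langle\partial_iu,e_i\contract du\rangle=|du|^2$, \eqref{eq:anticommute}, and Gaffney's inequality, we find
\begin{equation}\label{eq:chain}
 k\mu_{k-1}\|u\|^2=\mu_{k-1}\sum_{i=1}^n\|e_i\contract u\|^2
 \le\sum_{i=1}^n\|d(e_i\contract u)\|^2
 =\|\nabla u\|^2+(k-1)\|du\|^2\le k\mu_k\|u\|^2 .
\end{equation}
Hence $\mu_{k-1}\le\mu_k$.

Suppose that $\mu_{k-1}=\mu_k=:\mu$. We claim that $E_k$ is invariant under differentiation. For every $u\in E_k$, equality holds throughout~\eqref{eq:chain}. Therefore $e_i\contract u\in E_{k-1}$ for all $i$, and $\|\nabla u\|^2=\mu\|u\|^2$. By~\eqref{eq:eigen}, we have $d(e_i\contract u)\in H_0^\star\Alt{k}$ and $du\in H_0^\star\Alt{k+1}$. Contraction with $e_i$ commutes with extension by zero and anticommutes with $\delta$, so $e_i\contract du\in H_0^\star\Alt{k}$ as well. Now~\eqref{eq:cartan-constant} shows that $\partial_iu\in H_0^\star\Alt{k}$. Since $\delta\partial_iu=\partial_i\delta u=0$, this form is orthogonal to $\calR\Alt{k}=\calN\Alt{k}$. Moreover, Gaffney's inequality applies to $du\in Z^{k+1}$ and yields
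\[
 \sum_{i=1}^n\|d\partial_iu\|^2=\|\nabla du\|^2\le\|\delta du\|^2=\mu^2\|u\|^2=\mu\sum_{i=1}^n\|\partial_iu\|^2 .
\]
Thus $\partial_iu\in Y^k$, and the nonnegative numbers $\|d\partial_iu\|^2-\mu\|\partial_iu\|^2$ all vanish. This proves the claim.

The commuting operators $\partial_1,\dots,\partial_n$ have a common eigenvector in the complexification of $E_k$. It has the form $e^{\zeta_1x_1+\dots+\zeta_nx_n}u_0$, with $\zeta\in\mathbb C^n$ and a constant complex $k$-form $u_0\ne0$. Multiplication by functions that are smooth on $\bbR^n$ preserves $H_0^\star\Alt{k}$. Hence the real and imaginary parts of $u_0$ belong to $H_0^\star\Alt{k}$. Being constant, they are coclosed and therefore orthogonal to $\calR\Alt{k}$. They also belong to $\calR\Alt{k}$, because $k\ge1$. This forces $u_0=0$, a contradiction.
\end{proof}

\section{Vector calculus}\label{sec:vector}

We close with the three-dimensional case. For a bounded Lipschitz domain $\Omega\subseteq\bbR^3$, the usual identification of forms with functions and vector fields turns the exterior derivatives into the gradient, the curl, and the divergence. Accordingly, we write $C_{\grad,\Omega}$, $C_{\curl,\Omega}$, and $C_{\divergence,\Omega}$ for the constants $\CPF{k}$ with $k=0,1,2$. In particular, $C_{\curl,\Omega}$ is the best constant in the Poincar\'e--Friedrichs--Weber inequality
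\[
 \inf_{\substack{\mathbf z\in\mathbf H(\curl,\Omega)\\ \curl\mathbf z=0}}\|\mathbf u-\mathbf z\|
 \le C_{\curl,\Omega}\,\|\curl\mathbf u\|,\qquad \mathbf u\in\mathbf H(\curl,\Omega).
\]
The number $\lambda^{\mathrm{Max}}_1(\Omega):=C_{\curl,\Omega}^{-2}$ is the first positive Maxwell eigenvalue of the perfectly conducting cavity $\Omega$. The radii $R_0(\Omega)$ and $R_1(\Omega)$ are those of the smallest enclosing ball and the thinnest enclosing circular cylinder.

\begin{theorem}
Let $\Omega\subseteq\bbR^3$ be a bounded domain that is convex, or that has a smooth boundary with nonnegative mean curvature. Then
\[
 \lambda_1^{\mathrm{Max}}(\Omega)\ge\frac{j_0^2}{R_0(\Omega)^2},\qquad
 \lambda_1^{\mathrm{Max}}(\Omega)\ge\frac{\pi^2}{4R_1(\Omega)^2},\qquad
 \lambda_1^{\mathrm{Max}}(\Omega)\ge\frac{8\,j_0^2}{3\diam(\Omega)^2}.
\]
The first two constants are optimal. If $\Omega$ is convex, then also
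\[
 C_{\grad,\Omega}>C_{\curl,\Omega}>C_{\divergence,\Omega}.
\]
\end{theorem}

\begin{proof}
In $\bbR^3$, nonnegative mean curvature is the same as $2$-convexity. By Theorem~\ref{thm:gaffney}, $\Omega$ is a Gaffney domain in degree two. We apply Theorem~\ref{thm:main} with $k=1$ and $\ell\in\{0,1\}$, followed by~\eqref{eq:jung}. The last statement is Theorem~\ref{thm:strict}.
\end{proof}

\begin{remark}
For convex cavities, \eqref{eq:licht} bounds $\diam(\Omega)^2\lambda_1^{\mathrm{Max}}(\Omega)$ from below by $\pi^2\approx9.87$. We obtain $8j_0^2/3\approx15.42$ in general, and the optimal value $4j_0^2\approx23.13$ under central symmetry. The circumradius bound is approached by circular cylinders whose height tends to zero. The same family is conjectured in~\cite{HMPS} to be extremal for fixed perimeter. Our results do not settle that conjecture.
\end{remark}

\begin{thebibliography}{99}

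\bibitem{AFW} D.~N. Arnold, R.~S. Falk, and R.~Winther, \emph{Finite element exterior calculus: from Hodge theory to numerical stability}, Bull. Amer. Math. Soc. 47 (2010), 281--354.

\bibitem{Beb} M.~Bebendorf, \emph{A note on the Poincar\'e inequality for convex domains}, Z. Anal. Anwendungen 22 (2003), 751--756.

\bibitem{CLV} T.~Chaumont-Frelet, M.~W. Licht, and M.~Vohral\'ik, \emph{Computable Poincar\'e--Friedrichs constants for the $L^p$ de~Rham complex over convex domains and domains with shellable triangulations}, arXiv:2508.06741.

\bibitem{CLY} S.-Y. Cheng, P.~Li, and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. 106 (1984), 1033--1065.

\bibitem{CDS} G.~Csat\'o, B.~Dacorogna, and S.~Sil, \emph{On the best constant in Gaffney inequality}, J. Funct. Anal. 274 (2018), 461--503.

\bibitem{DEP} L.~De~Pascale, L.~C. Evans, and A.~Pratelli, \emph{Integral estimates for transport densities}, Bull. London Math. Soc. 36 (2004), 383--395.

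\bibitem{GS} P.~Guerini and A.~Savo, \emph{Eigenvalue and gap estimates for the Laplacian acting on $p$-forms}, Trans. Amer. Math. Soc. 356 (2004), 319--344.

\bibitem{HMPS} A.~Henrot, I.~Mazari-Fouquer, Y.~Privat, and D.~Stantejsky, \emph{Shape optimisation of the first solenoidal Maxwell eigenvalue}, arXiv:2609.21794.

\bibitem{Her} J.~Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. 11 (1960), 387--413.

\bibitem{ISS} T.~Iwaniec, C.~Scott, and B.~Stroffolini, \emph{Nonlinear Hodge theory on manifolds with boundary}, Ann. Mat. Pura Appl. 177 (1999), 37--115.

\bibitem{JLY} Q.~Ji, X.~Liu, and G.~Yu, \emph{$L^2$-estimates on $p$-convex Riemannian manifolds}, Adv. Math. 253 (2014), 234--280; arXiv:1305.3370.

\bibitem{Jung} H.~Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. 123 (1901), 241--257.

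\bibitem{Kla} B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017), no.~1180.

\bibitem{Licht} M.~W. Licht, \emph{On the geometry of star domains and the spectra of Hodge--Laplace operators}, arXiv:2411.01655.

\bibitem{MW} J.~J. Manfredi and A.~Weitsman, \emph{On the Fatou theorem for $p$-harmonic functions}, Comm. Partial Differential Equations 13 (1988), 651--668.

\bibitem{Mit} M.~Mitrea, \emph{Dirichlet integrals and Gaffney--Friedrichs inequalities in convex domains}, Forum Math. 13 (2001), 531--567.

\bibitem{Pau} D.~Pauly, \emph{On the Maxwell and Friedrichs/Poincar\'e constants in ND}, Math. Z. 293 (2019), 957--987; arXiv:1703.05966.

\bibitem{PW} L.~E. Payne and H.~F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{Pro} M.~H. Protter, \emph{Lower bounds for the first eigenvalue of elliptic equations}, Ann. of Math. 71 (1960), 423--444.

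\bibitem{RS} S.~Raulot and A.~Savo, \emph{A Reilly formula and eigenvalue estimates for differential forms}, J. Geom. Anal. 21 (2011), 620--640; arXiv:1003.0817.

\bibitem{Savo} A.~Savo, \emph{Hodge--Laplace eigenvalues of convex bodies}, Trans. Amer. Math. Soc. 363 (2011), 1789--1804.

\bibitem{Wat} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
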